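\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\allowdisplaybreaks

\begin{document}

\title[Integration of the Virasoro symmetry]{Integration of the Virasoro
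symmetry of the constrained multi-component KP hierarchy and of its
discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine when the Virasoro symmetries of the constrained
multi-component KP hierarchy integrate to finite transformations. A Virasoro
equation of degree $k\ge2$ has a local holomorphic solution if and only if its
Cauchy datum is of Segal--Wilson class. For the flow generated by
$\la^k\d_\la$ we find exactly the simply connected domains of complex time to
which an orbit extends. The largest disc has radius $1/((k-1)\rho^{k-1})$,
where $\rho$ is the radius outside which the wave matrix is holomorphic and
invertible. After discretization the Lie algebra is unchanged, but every
lattice site contributes a new obstruction to integration, which we compute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

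The KP hierarchy has, besides its commuting flows, the additional symmetries
of Orlov and Schulman \cite{OS}, which contain a Virasoro algebra. Most of
these flows do not preserve the constrained KP hierarchy. Aratyn, Nissimov and
Pacheva \cite{ANP} restored the positive half of the Virasoro algebra by
adding squared eigenfunction terms. For scalar Lax operators the construction
was extended to the full Virasoro algebra in \cite{AGNP}, treated by loop
algebra dressing in \cite{AGNPZ}, and discretized in \cite{LLTHC}.

The constrained multi-component KP hierarchy was introduced by Zhang
\cite{Zhang}. It belongs to the family of reductions whose Virasoro and $W$
constraints were studied by van de Leur \cite{vdL}. Li and He \cite{LH}
considered its Virasoro flows on eigenfunctions and adjoint eigenfunctions,
in both the continuous and the discrete case. Their main theorem states the
Virasoro commutation relations when one of the two indices is $0$, $1$ or $2$.
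Recent work treats tau functions of the constrained matrix hierarchy
\cite{FCW} and Virasoro symmetries of related reductions \cite{FGW}.

These symmetries are infinitesimal. To obtain new solutions from them one has
to solve a nonlocal evolution equation with explicit dependence on $x$. Two
earlier lines of work are closest to this problem. In the loop group setting
of Segal and Wilson \cite{SW}, Terng and Uhlenbeck \cite{TU} derive Virasoro
actions from changes of the spectral parameter and Birkhoff factorization.
This idea is the source of our existence proofs. For \emph{isospectral} flows
of degree $j\ge2$, Domrin \cite{Domrin} proved that the local holomorphic
Cauchy problem is solvable exactly when the formal scattering data are of
Gevrey class $1/j$. To our knowledge, neither a necessary condition for
solvability nor the exact domain of existence in this holomorphic setting was
known for the Virasoro flows, even for scalar Lax operators.

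The purpose of this article is to settle both questions. A Virasoro equation
of degree at least two has a local holomorphic solution exactly when the
Cauchy datum is of Segal--Wilson class, whatever constants of integration are
allowed in the nonlocal terms (Theorem \ref{fields}). Thus any one of these
equations characterizes that class, and if one of them can be solved then all
of them can. The domain of existence of the $k$-th flow is determined by the
singularities of the initial wave matrix (Theorem \ref{domain}). On the lattice
there is a further obstruction, given by the eigenvalues of an explicit local
matrix (Theorem \ref{discrete}). As preparation we prove the commutation
relations for all pairs of indices, by the standard Grassmannian method. This
step also corrects \cite{LH}, whose separate flows for each component do not in
general preserve the constraint (Remark \ref{compare}).

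The paper is arranged as follows. Section 2 describes the solutions of the
hierarchy by wave matrices, and Section 3 constructs the Virasoro flows.
Section 4 contains the main results. Sections 5 and 6 treat the discrete
hierarchy, and Section 7 gives conclusions.

\section{The constrained multi-component KP hierarchy}

Fix integers $r,s\ge1$ and $m=N-r\ge0$, and nonzero constants
$d_1,\dots,d_r$. Put $D=\diag(d_1^s,\dots,d_r^s)$ and $\nu=rs+m$. We write $E$
for an identity matrix and $E_\beta$ for the diagonal $r\times r$ matrix units.
The times are $t_{j\beta}$, with $j\ge1$ and $1\le\beta\le r$, and
$\d=\sum_\beta\d_{t_{1\beta}}$. The \emph{$x$-line} is given by $t_{1\beta}=x$
for all $\beta$, the other times being zero.

The unknowns are an $r\times r$ dressing operator
$S=E+\sum_{i\ge1}S_i\d^{-i}$, an $r\times m$ matrix $P$ and an $m\times r$
matrix $Q$. With $C_j^\beta=SE_\beta\d^jS^{-1}$ and
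$B_j^\beta=(C_j^\beta)_+$, the hierarchy \cite{Zhang,LH} is
\begin{gather}
\L:=SD\d^sS^{-1}=\L_++P\d^{-1}Q,\label{lax}\\
\d_{t_{j\beta}}S=-(C_j^\beta)_-S,\qquad
\d_{t_{j\beta}}P=B_j^\beta(P),\qquad
\d_{t_{j\beta}}Q=-B_j^{\beta*}(Q).\label{flows}
\end{gather}
Here $A^*(Q)=\sum_i(-\d)^i(QA_i)$ for $A=\sum_{i\ge0}A_i\d^i$. A solution in
formal power series is determined by its restriction to the $x$-line. We write
$\L_+=\sum_{i=0}^su_i\d^i$, so that $u_s=D$, and call $u=(\L_+,P,Q)$ the
\emph{local fields}.

Let $H$ be the space of row vectors $f=(f^{(1)},f^{(2)})$ with
$f^{(1)}\in\C((z^{-1}))^r$ and $f^{(2)}\in\C((\la^{-1}))^m$. Let $\la$ act on
$f^{(1)}$ as right multiplication by $Dz^s$, and put $w=1/\la$. The vectors
$z^je_\beta$, $0\le j<s$, and the $m$ unit vectors of the second summand form a
basis over $\C((w))$. We use it to identify $H$ with $\C((w))^\nu$. Then
$H_-=w\C[[w]]^\nu$ consists of the vectors containing only negative powers of
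$z$ and $\la$, and $f_+$ denotes the polynomial part of $f$. Let $e^\xi$ multiply
the $\beta$-th entry of $f^{(1)}$ by $\exp\sum_jt_{j\beta}z^j$ and fix $f^{(2)}$.

Let $\G$ be the group of $\nu\times\nu$ formal series
$g=E+\sum_{j\ge1}g_jw^j$. For $g\in\G$ put
\[
W=\C[\la]^\nu g,\qquad \W=W[[t]].
\]
We have $H=W\oplus H_-$, and $e^\xi$ is the identity at $t=0$. Hence
$H[[t]]=\W\oplus H_-[[t]]e^\xi$. So there are unique matrices $\psi$ and
$\chi_i$ $(i\ge0)$, with $r$ and $m$ rows in $\W$, such that
$(\psi e^{-\xi})_+=(E,0)$ and $(\chi_ie^{-\xi})_+=(0,\la^iE)$. We write
\begin{equation}\label{wave}
\psi=\Big(Se^\xi,\ \sum_{j\ge0}P_j\la^{-j-1}\Big),\qquad
\chi_i^{(2)}=\la^iE+\sum_{j\ge0}\omega_{ij}\la^{-j-1}.
\end{equation}
The polynomial part of $(\d\chi_i)e^{-\xi}$ has the form $(Q_i,0)$ with $Q_i$
independent of $z$. Therefore
\[
\d\chi_i=Q_i\psi,\qquad \chi_i^{(1)}=\d^{-1}Q_iSe^\xi,\qquad
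\d\omega_{ij}=Q_iP_j.
\]
Set $P=P_0$ and $Q=Q_0$. In the next lemma $A$ may be a power series in the
times $t_{j\beta}$, $j\ge2$, whose coefficients are pseudo-differential
operators.

\begin{lemma}\label{key}
Let $f$ have rows in $\W$, with $f^{(1)}=ASe^\xi$ and
$f^{(2)}_+=\sum_iF_i\la^i$, a finite sum. Then
$f=A_+\psi+\sum_iF_i\chi_i$. In particular
\[
A_-=\sum_iF_i\d^{-1}Q_i,\qquad
\res_\la f^{(2)}=A_+(P)+\sum_iF_i\omega_{i0}.
\]
\end{lemma}
\begin{proof}
The rows of $f-A_+\psi-\sum_iF_i\chi_i$ lie in $\W\cap H_-[[t]]e^\xi=0$.
\end{proof}

\begin{proposition}\label{param}
For every $g\in\G$ the triple $(S,P,Q)$ solves \eqref{lax}, \eqref{flows}, and
\begin{equation}\label{powers}
P_{j+1}=\L_+(P_j)+P\omega_{0j},\qquad Q_{i+1}=\L_+^*(Q_i)-\omega_{i0}Q.
\end{equation}
Every formal solution arises in this way.
\end{proposition}
\begin{proof}
Lemma \ref{key} with $f=\la\psi$ gives \eqref{lax} and the first equation of
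\begin{equation}\label{linear}
\L_+\psi+P\chi_0=\la\psi,\qquad \d\chi_0=Q\psi.
\end{equation}
Its second component is the recursion for $P_j$. The choice
$f=\d_{t_{j\beta}}\psi$ gives the equations for $S$ and $P$. For
$f=\d_{t_{j\beta}}\chi_0$ we have
$A=\d^{-1}(\d_{t_{j\beta}}Q+QB_j^\beta)$ and $F_i=0$, so $\res A=0$ is the
equation for $Q$. For $f=\la\chi_i$ we have $A=\d^{-1}Q_i\L$, and its residue
gives the recursion for $Q_i$.

Conversely, take a solution on the $x$-line. Define $P_j$ and $\omega_{0j}$
recursively by \eqref{powers} and $\d\omega_{0j}=QP_j$, with any constants of
integration. This gives $\psi$ and $\chi_0$ satisfying \eqref{linear}. Let $Y$
be the $\nu\times\nu$ matrix with rows $\psi,\d\psi,\dots,\d^{s-1}\psi,\chi_0$.
Then \eqref{linear} reads $\d Y=UY$ with $U$ polynomial in $\la$, and the form
of the expansions gives
\begin{equation}\label{Y}
Y|_{x=0}=\Pi g,\qquad g\in\G,
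\end{equation}
with $\Pi$ unipotent and independent of $\la$. All Taylor coefficients of $Y$
have rows in $\C[\la]^\nu g$. By uniqueness, $\psi$ and $\chi_0$ are the ones
defined by $g$.
\end{proof}

Formula \eqref{powers} says that $P_j=\L^j(P)$ and $Q_i=\L^{*i}(Q)$, with the
constants of integration supplied by $g$. We call $g$ a \emph{wave matrix} of
the corresponding local fields $u(x)$. We say that $u(x)$ is of
\emph{Segal--Wilson class} if it has a wave matrix that converges near $w=0$.
Such a matrix is a loop on a large circle in the $\la$-plane, as in \cite{SW}.

\section{Virasoro symmetry of the constrained multi-component KP hierarchy}

On the $\beta$-th entry of $f^{(1)}$, let $\d_\la$ act as
$(sd_\beta^sz^{s-1})^{-1}\d_z$. For a polynomial $v(\la)$ define
\[
\ell_vf=\big(v\d_\la f^{(1)},\ v\d_\la f^{(2)}+\tfrac12v'f^{(2)}\big).
\]
Then $[\ell_{v_1},\ell_{v_2}]=\ell_{v_1v_2'-v_2v_1'}$. In the chosen basis,
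\begin{equation}\label{ell}
\ell_vf=vf_\la+f\Big(\frac v\la\,a+v'b\Big).
\end{equation}
Here $a$ is diagonal, with entry $j/s$ at $z^je_\beta$ and zero on the second
summand, and $b=\diag(0_{rs},\frac12E_m)$.

Let $\OO$ be the polynomial ring in the entries of $g_1,g_2,\dots$. The
construction of Section 2 works over $\OO$, so all Taylor coefficients of
$S_i,P_j,Q_i,\omega_{ij}$ belong to $\OO$. Define a derivation $\delta_v$ of
$\OO$ by
\begin{equation}\label{delta}
(\delta_v+\ell_v)g=\B g,\qquad \B=\big(\ell_v(g)g^{-1}\big)_+.
\end{equation}
Thus $\delta_v+\ell_v$ preserves $\OO[\la]^\nu g$. For $v=\la^k$ we write
$\delta_k$ and $\ell_k$. The Orlov--Schulman operator is
\[
\M=S\Gamma S^{-1},\qquad
\Gamma=\sum_{j,\beta}\frac js\,d_\beta^{-s}t_{j\beta}E_\beta\d^{j-s},
\]
and it satisfies $\M\L^kSe^\xi=\la^k\d_\la(Se^\xi)$. Following \cite{ANP}, put
\[
T_{k-1}=\sum_{i=0}^{k-2}c_iP_{k-2-i}\d^{-1}Q_i,\qquad c_i=i+1-\frac k2.
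\]
Its actions on $P$ and $Q$ are
$T_{k-1}(P)=\sum_ic_iP_{k-2-i}\omega_{i0}$ and
$T^*_{k-1}(Q)=-\sum_ic_i\omega_{0,k-2-i}Q_i$.

\begin{theorem}\label{algebra}
The flows $\delta_k$, $k\ge0$, preserve the constraint, commute with all
$\d_{t_{j\beta}}$, and act by
\begin{equation}\label{vir}
\begin{split}
\delta_kS&=\big(-(\M\L^k)_-+T_{k-1}\big)S,\\
\delta_kP&=(\M\L^k)_+(P)+T_{k-1}(P)+\tfrac k2P_{k-1},\\
\delta_kQ&=-(\M\L^k)_+^*(Q)-T^*_{k-1}(Q)+\tfrac k2Q_{k-1}.
\end{split}
\end{equation}
Moreover $[\delta_l,\delta_k]=(k-l)\delta_{k+l-1}$ for all $k,l\ge0$.
\end{theorem}
\begin{proof}
The first two assertions hold because \eqref{lax} is an identity over $\OO$ and
$\delta_k$ acts on Taylor coefficients.

Apply Lemma \ref{key} to $f=(\delta_k+\ell_k)\psi$. Here
$A=(\delta_kS)S^{-1}+\M\L^k$ and
\[
\ell_k\psi^{(2)}=\sum_{j\ge0}\big(\tfrac k2-j-1\big)P_j\la^{k-2-j}.
\]
So $F_i=c_iP_{k-2-i}$ and $\res_\la f^{(2)}=\delta_kP-\frac k2P_{k-1}$. This
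gives the first two formulas. For $f=(\delta_k+\ell_k)\chi_0$ we have
\[
A=\d^{-1}\big(\delta_kQ+Q(\M\L^k)_++QT_{k-1}\big),\qquad
f^{(2)}_+=\tfrac k2\la^{k-1}+\sum_{i=0}^{k-2}c_i\omega_{0,k-2-i}\la^i,
\]
and the residue of $A$ gives the third.

Finally, the derivation
\[
\delta=[\delta_l,\delta_k]-(k-l)\delta_{k+l-1}
=[\delta_l+\ell_l,\delta_k+\ell_k]-(k-l)(\delta_{k+l-1}+\ell_{k+l-1})
\]
preserves $\OO[\la]^\nu g$. As $\delta g=O(w)$, it follows that $\delta g=0$.
\end{proof}

\begin{remark}\label{compare}
For $r=1$ the flows \eqref{vir} are those of \cite{ANP}. In \cite{LH} a
separate family is attached to each $\beta$, with $\M C_k^\beta$ in place of
$\M\L^k$. For $r\ge2$ these families need not preserve \eqref{lax}. Take $s=1$,
distinct $d_\beta$ and $k=0$, so that there is no correction term. The variation
of $\L$ is then $[(\M C_0^\beta)_+,\L]+C_0^\beta$. At $P=Q=0$ its residue is
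$[S_1,E_\beta]$, which is nonzero in general. But every variation of
$P\d^{-1}Q$ vanishes at $P=Q=0$. For this reason we work with \eqref{vir}.
\end{remark}

\section{Integration of the Virasoro symmetry}

From now on $v$ is a polynomial of degree $k\ge2$, and $p=k-1$. After rescaling
the flow parameter we may assume that $v$ is monic. For $\deg v\le1$ the
system \eqref{delta} is linear and triangular, and can always be integrated.

The \emph{orbit} of $g^0\in\G$ is the value $g(\ep)$ of $\exp(\ep\delta_v)g$ at
$g^0$. Its coefficients $g_j(\ep)$ are formal series in $\ep$. It is the only
series $E+O(w)$ with $g(0)=g^0$ such that
\begin{equation}\label{orbit}
(\d_\ep+\ell_v)g=\B g\qquad\text{for some $\B$ polynomial in }\la,
\end{equation}
since $\B$ is then necessarily given by \eqref{delta}. All assertions in this
section that concern only $g(\ep)$ are proved for arbitrary constant diagonal
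matrices $a,b$ in \eqref{ell}, unless stated otherwise. This will be needed on
the lattice.

We need three lemmas. The first is Malgrange's theorem on families of vector
bundles over $\PP^1$ (\cite{Malgrange}; see also \cite[Proposition
4.1]{Milanov}), written in terms of a transition matrix.

\begin{lemma}[Malgrange]\label{malgrange}
Let $X$ be a connected complex manifold. Let $X\times\PP^1=\U_+\cup\U_-$ be an
open cover such that $\U_+$ does not meet $X\times\{\infty\}$, and let
$G:\U_+\cap\U_-\to GL_\nu(\C)$ be holomorphic. Consider factorizations
\[
\hat g=\gamma G,\qquad \hat g|_{\la=\infty}=E,
\]
with $\hat g$ and $\gamma$ holomorphic and invertible on $\U_-$ and $\U_+$
respectively. If one exists over a point $x_0\in X$, then one exists over
$X\setminus\Theta$ for an analytic subset $\Theta\not\ni x_0$. It is unique, and
$\hat g^{\pm1}$ are meromorphic on $\U_-$.
\end{lemma}

\begin{lemma}\label{glue}
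In Lemma \ref{malgrange} let $X=\Omega\subset\C$ be a domain containing $0$, and
suppose that $\U_-$ does not meet $\la=0$. Suppose that $(g^0)^{\pm1}$ are
holomorphic on the fibre of $\U_-$ over $\ep=0$, and that
\[
(\d_\ep+\ell_v)G=0,\qquad G|_{\ep=0}=g^0.
\]
Then the expansion of $\hat g$ at $\ep=w=0$ is the orbit of $g^0$. If all but
finitely many times are set to zero, then $S_i,P,Q$ along the orbit converge
near the origin and continue meromorphically to all values of these times and
all $\ep\in\Omega$.
\end{lemma}
\begin{proof}
At $\ep=0$ the factorization is $\gamma=E$, $\hat g=g^0$. On $\U_+\cap\U_-$,
\[
\big((\d_\ep+\ell_v)\hat g\big)\hat g^{-1}=(\gamma_\ep+v\gamma_\la)\gamma^{-1}.
\]
For $\ep\notin\Theta$ the right side is holomorphic on $\U_+$, and the left side
is holomorphic on $\U_-$ except for a pole at $\la=\infty$. Together they define
a polynomial in $\la$. This is \eqref{orbit}.

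For finitely many times, $e^\xi$ is an entire matrix function of $t$ and $\la$.
Apply Lemma \ref{malgrange} to $Ge^{-\xi}$, with parameters $(t,\ep)$, and write
$\hat g(t)=\gamma(t)Ge^{-\xi}$. Then
$\hat g(t)e^\xi\hat g(0)^{-1}=\gamma(t)\gamma(0)^{-1}$, so the Taylor
coefficients in $t$ of this matrix are polynomials in $\la$. Hence the rows of
$\hat g(t)e^\xi$ lie in the space $\W$ of $g(\ep)$, and they include those of
$\psi$ and $\chi_0$. So the entries of $S_i,P,Q$ are constant multiples of
entries of the coefficients of $\hat g(t)$.
\end{proof}

The third lemma is the source of the necessary conditions. When $k\ge2$,
equation \eqref{orbit} can be read as an evolution in $w$ instead of $\ep$. It is
then of Fuchsian Cauchy--Kovalevskaya type, in the sense of \cite{BG}, with the
trivial datum $g=E$ at $w=0$. We give a direct proof using Nagumo's estimate.
Put $\mu=a+kb$.

\begin{lemma}\label{CK}
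Let $g=E+\sum_jg_jw^j$ solve \eqref{orbit}, where the $g_j$ are formal series in
$\ep-\ep_0$. Choose $j_0\ge p$ such that $j+\ad\mu$ is invertible for all
integers $j>j_0$. If $g_1,\dots,g_{j_0}$ converge, then $g$ converges near
$(\ep,w)=(\ep_0,0)$.
\end{lemma}
\begin{proof}
Write
\[
w^kv=1+\sum_{i=1}^kv_iw^i,\qquad
w^p\Big(\frac v\la a+v'b\Big)=\mu+\sum_{i=1}^k\mu_iw^i,\qquad
w^p\B=\mu+\sum_{i=1}^p\B_iw^i.
\]
By \eqref{delta}, the entries of $\B_i$ are polynomials in those of
$g_1,\dots,g_p$. Multiply \eqref{orbit} by $w^p$ and take the coefficient of
$w^j$. With $\B_k=0$, $g_0=E$ and $g_i=0$ for $i<0$, we get
\begin{equation}\label{rec}
(j+\ad\mu)g_j=\d_\ep g_{j-p}
+\sum_{i=1}^k\big(g_{j-i}\mu_i-\B_ig_{j-i}-(j-i)v_ig_{j-i}\big).
\end{equation}
Take $\eta\le1$ such that $g_1,\dots,g_{j_0}$ are holomorphic on
$|\ep-\ep_0|\le\eta$. By \eqref{rec}, all $g_j$ are holomorphic there. Put
$q=\eta-|\ep-\ep_0|$. Cauchy's inequality on circles of radius $q/(i+1)$ shows
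that, for $i\ge1$,
\[
\|f\|\le Mq^{-i}\quad\Longrightarrow\quad\|\d_\ep f\|\le e(i+1)Mq^{-i-1}.
\]
Suppose that $j>j_0$, $\alpha\ge1$, and $\|g_i\|\le(\alpha/q)^i$ for $i<j$. Since
$p\ge1$ and $q\le1$, the right side of \eqref{rec} has norm at most
$M_1j\alpha^{j-1}q^{-j}$. Also $\|(j+\ad\mu)^{-1}\|\le M_2/j$. The constants
$M_1,M_2$ do not depend on $j$ or $\alpha$. Choose $\alpha\ge M_1M_2$ so large
that the assumed bound holds for $i\le j_0$. Then it holds for all $i$ by
induction.
\end{proof}

\begin{theorem}\label{criterion}
For $g^0\in\G$ and $\deg v=k\ge2$ the following are equivalent:
\begin{enumerate}
\item $g^0$ converges near $w=0$;
\item each series $g_j(\ep)$ of the orbit converges;
\item the orbit converges near $(\ep,w)=(0,0)$.
\end{enumerate}
For the matrices $a,b$ of Section 3, it suffices in (2) to take $j\le k-1$.
\end{theorem}
\begin{proof}
Lemma \ref{CK} shows that (2) implies (3), and (3) implies (1) and (2). For the
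matrices of Section 3 the eigenvalues of $\ad\mu$ have modulus at most $k/2$, so
we may take $j_0=k-1$.

Assume (1), and let $(g^0)^{\pm1}$ be holomorphic for $|\la|>\rho>0$. Take
$\U_-=\{|\la|>2\rho\}$ and $\U_+=\{|\la|<3\rho\}$ over a small disc $\Omega$. Let
$\phi(\ep,\la)$ solve $\d_\ep\phi=-v(\phi)$ with $\phi(0,\la)=\la$. Then
$(\d_\ep+v\d_\la)\phi=0$ and $(\d_\ep+v\d_\la)\phi_\la=-v'\phi_\la$. Hence
\[
G=g^0|_{w=1/\phi}\,(\phi/\la)^a(\phi_\la)^b
\]
satisfies the hypotheses of Lemma \ref{glue}, which gives (3).
\end{proof}

Next we remove the wave matrix from the hypothesis. On the $x$-line,
\eqref{vir} gives the \emph{Virasoro equation}
\begin{equation}\label{pde}
\d_\ep u=\delta_vu.
\end{equation}
Its right side is nonlocal and involves constants of integration. We allow
these to depend on $\ep$ in any way, even by divergent series. Precisely,
$u(x;\ep)$ is a \emph{solution} of \eqref{pde} if it has a wave matrix $g(\ep)$,
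with coefficients in $\C[[\ep]]$, such that $\d_\ep u$ is the value of
$\delta_vu$ at $g(\ep)$. We do not assume that $g(\ep)$ is an orbit.

\begin{theorem}\label{fields}
Let $\deg v\ge2$. Equation \eqref{pde} has a solution that is holomorphic near
$(x,\ep)=(0,0)$ and equals $u^0(x)$ at $\ep=0$ if and only if $u^0$ is of
Segal--Wilson class. In particular, solvability does not depend on $v$.
\end{theorem}
\begin{proof}
If $u^0$ has a convergent wave matrix, its orbit gives a holomorphic solution by
Theorem \ref{criterion} and Lemma \ref{glue}. Conversely, let $u(x;\ep)$ be a
holomorphic solution. We shall change the constants of integration so that Lemma
\ref{CK} applies.

\emph{Step 1: normalization.} Let $\mathfrak z_-$ consist of the pairs
$(h^{(1)},h^{(2)})$, where $h^{(1)}=O(z^{-1})$ is an $r\times r$ series commuting
with $D$ and $h^{(2)}=O(w)$ is an $m\times m$ series. Such pairs act
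$\la$-linearly on $H$ by right multiplication, so they are also $\nu\times\nu$
matrices over $\C[[w]]$. On the $x$-line, the group $Z=E+\mathfrak z_-$ preserves
\eqref{linear} and the form of the expansions of $\psi,\chi_0$. It therefore
changes the wave matrix without changing $u$.

Let $Y=\Pi g$ now denote the value \eqref{Y} at $x=0$. Block-diagonal parts below
refer to the eigenspaces of $D$. Write $Y=Y^\circ h$, where $h^{(1)}$ is the
block-diagonal part of the symbol of $S$ at $x=0$, and
$h^{(2)}=\chi_0^{(2)}|_{x=0}$. For the data defining $Y^\circ$, all $\omega_{0j}$
and the block-diagonal parts of all $S_j$, $j\ge1$, vanish at $x=0$.

Each coefficient of $Y^\circ$ is a universal polynomial in finitely many Taylor
coefficients of $u$. For $P_j$ and $\omega_{0j}$ this follows from
\eqref{powers}. For $S$, the coefficient of $\d^{s-j}$ in $\L S=SD\d^s$ expresses
\[
[D,S_j]+sD\,\d S_{j-1}+u_{s-1}S_{j-1}
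\]
through $u$ and $S_1,\dots,S_{j-2}$. The case $j=1$ shows that $u_{s-1}$ has zero
block-diagonal part. So the $j$-th equation determines the off-diagonal blocks of
$S_j$, and the next one determines the derivative of its diagonal blocks.

Consequently $Y^\circ(\ep)$ has convergent coefficients. By \eqref{pde} and the
chain rule, $\d_\ep Y^\circ$ is the value of $\delta_vY^\circ$ at $g(\ep)$.

\emph{Step 2: a linear problem.} By \eqref{delta}, $(\delta_v+\ell_v)Y=\B'Y$,
where $\B'$ is a polynomial in $\la$ of degree at most $p$. Substituting
$Y=Y^\circ h$ and evaluating at $g(\ep)$ gives
\begin{equation}\label{lin2}
(\d_\ep+\ell_v)Y^\circ+Y^\circ c=\B'Y^\circ,\qquad c\in\la^p\mathfrak z_-,
\end{equation}
with $c=(\delta_vh+v\d_\la h)h^{-1}$. The coefficients of $\B'$ and $c$ are formal
series in $\ep$.

Eliminating $c$, we can write \eqref{lin2} as the condition
\[
(Y^\circ)^{-1}\big(\B'Y^\circ-(\d_\ep+\ell_v)Y^\circ\big)\in\la^p\mathfrak z_-.
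\]
This is a system of inhomogeneous linear equations, with coefficients in the ring
$\C\{\ep\}$ of convergent series, for the finitely many coefficients of $\B'$.
Since $\C\{\ep\}$ is Noetherian, the system is equivalent to a finite one. Since
$\C\{\ep\}$ is a discrete valuation ring, the finite system can be brought to
diagonal form. Its solvability then depends only on orders of vanishing at
$\ep=0$. It has a formal solution, so it has a convergent one. We obtain a
solution $\tilde\B,\tilde c$ of \eqref{lin2} with convergent coefficients.

\emph{Step 3: new constants of integration.} We solve
$(\d_\ep+v\d_\la)\tilde h=\tilde c\tilde h$ for $\tilde h\in Z$. This equation
reads
\[
(w^kv)\,\la\d_\la\tilde h=(w^p\tilde c)\tilde h-w^p\d_\ep\tilde h,
\qquad w^p\tilde c\in\mathfrak z_-.
\]
The operator $\la\d_\la$ multiplies $z^{-j}$ by $-j/s$ and $w^j$ by $-j$. Since
$p\ge1$, each coefficient of $\tilde h$ is determined by the earlier ones and their
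$\ep$-derivatives. So $\tilde h$ exists and has convergent coefficients.

By \eqref{lin2}, $\tilde Y=Y^\circ\tilde h$ satisfies
$(\d_\ep+\ell_v)\tilde Y=\tilde\B\tilde Y$. Write $\tilde Y=\tilde\Pi\tilde g$ as in
\eqref{Y}. Then $\tilde g$ is a wave matrix of $u(x;\ep)$, it solves \eqref{orbit},
and its coefficients converge. By Lemma \ref{CK}, $\tilde g(0)$ is a convergent
wave matrix of $u^0$.
\end{proof}

We turn to the global question, for $v=\la^k$. Let $\Omega\subset\C$ be a simply
connected domain containing $0$, and put
\[
\sigma(w)=\frac{w^{k-1}}{k-1},\qquad
\widehat\Omega=\{w\in\C:\sigma(w)\in\Omega\}.
\]
We say that an orbit \emph{extends to $\Omega$} if the coefficients of
$g(\ep)^{\pm1}$ converge and, after multiplication by a single holomorphic function
$\tau\not\equiv0$ on $\Omega$, all continue holomorphically to $\Omega$. This allows
the usual poles of a wave function and its adjoint, which have the tau function as
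a common denominator.

\begin{theorem}\label{domain}
For $k\ge2$, the $\delta_k$-orbit of $g^0$ extends to $\Omega$ if and only if $g^0$
and $(g^0)^{-1}$ continue holomorphically to $\widehat\Omega$. In that case the
local fields are meromorphic for $\ep\in\Omega$ and all values of any finite set of
times.
\end{theorem}
\begin{proof}
Let $R$ map $\Omega$ conformally onto the disc of radius
$\varrho_0\in\{1,\infty\}$, with $R(0)=0$. Put $\Omega_\varrho=\{|R|<\varrho\}$. The
function $R(y)/y$ has a holomorphic $p$-th root on $\Omega$. So
$\widehat R(w)=R(\sigma(w))^{1/p}$ is single-valued, and it maps each
$\widehat\Omega_\varrho$ conformally onto the disc of radius $\varrho^{1/p}$.

\emph{Sufficiency.} Let $I_\ep=R^{-1}([0,1]R(\ep))$, an arc from $0$ to $\ep$. Put
$y=\ep+\sigma(w)$, with $y=\infty$ at $\la=0$. The open sets
\[
\U_-=\{y\in\Omega\},\qquad \U_+=\{y\notin I_\ep\}
\]
cover $\Omega\times\PP^1$, and $\U_+$ does not meet $w=0$. The function
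\[
\theta=\int_{I_\ep}\frac{d\eta}{y-\eta}
\]
is holomorphic on $\U_+$, including at $\la=0$. It satisfies
$e^\theta=y/(y-\ep)=1+p\ep\la^p$, and hence $(\d_\ep+\la^k\d_\la)\theta=p\la^p$. Put
$w_\ep=we^{\theta/p}$. Then $\sigma(w_\ep)=y$ and $(\d_\ep+\la^k\d_\la)w_\ep=0$.
Therefore
\begin{equation}\label{G}
G=g^0(w_\ep)\,e^{-\theta\mu/p}
\end{equation}
is holomorphic and invertible on $\U_+\cap\U_-$, and it satisfies the hypotheses of
Lemma \ref{glue}. The matrices $\hat g^{\pm1}$ are meromorphic on $\U_-$, with poles
only along fibres over the discrete set $\Theta$. So at each point of $\Theta$ their
Taylor coefficients in $w$ have poles of bounded order. Weierstrass' theorem
supplies $\tau$. The assertion about the local fields is part of Lemma \ref{glue}.

\emph{Necessity.} Suppose that the orbit extends to $\Omega$. By Theorem
\ref{criterion}, $g^0$ converges. Let $\varrho>0$ be maximal such that
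$(g^0)^{\pm1}$ are holomorphic on $\widehat\Omega_\varrho$, and suppose that
$\varrho<\varrho_0$. Fix $y_*\in\d\Omega_\varrho$.

Take a closed disc in $\Omega$ centred at $y_*$ whose boundary contains no zero of
$\tau$. Equation \eqref{orbit} persists under analytic continuation. By Lemma
\ref{CK} and compactness, the $j$-th coefficients of $\tau g^{\pm1}$ are bounded by
$M\alpha^j$ on the boundary circle, for some $M$ and $\alpha$. By the maximum
principle the same bound holds in the disc.

Choose a neighbourhood $\mathcal V$ of $y_*$ inside this disc, of diameter less than
$\alpha^{-p}/p$, such that $\mathcal V\cap\Omega_\varrho$ is connected. Apply the
sufficiency part to $\Omega_\varrho$, and fix $\ep\in\mathcal V\cap\Omega_\varrho$ with
$\ep\notin\Theta$ and $\tau(\ep)\ne0$. The series $g(\ep,w)^{\pm1}$ converge whenever
$\ep+\sigma(w)\in\mathcal V$. The set
\[
\{w:\ep+\sigma(w)\in\mathcal V\cap\Omega_\varrho\}
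\]
is connected, since it is a branched cover of a domain with a single point over
$\ep$. It contains $w=0$, so $g(\ep,w)=\hat g(\ep,w)$ on it.

Let $w_*$ be one of the $p$ solutions of $\ep+\sigma(w_*)=y_*$. Since
$I_\ep\subset\Omega_\varrho$, the point $(\ep,w_*)$ lies in $\U_+$. So $\gamma^{\pm1}$
and $\theta$ are holomorphic near it. By \eqref{G},
\[
g^0(w_\ep)=\gamma^{-1}g(\ep,w)\,e^{\theta\mu/p}
\]
for those $w$ near $w_*$ with $w_\ep\in\widehat\Omega_\varrho$. The right side is
holomorphic and invertible in a full neighbourhood of $w_*$. The map $w\mapsto w_\ep$
is locally biholomorphic at $w_*$, and it commutes with multiplication by $p$-th
roots of unity. Hence $(g^0)^{\pm1}$ continue across every point of
$\sigma^{-1}(y_*)$.

As $y_*$ was arbitrary, $(g^0)^{\pm1}$ continue across every boundary point of
$\widehat\Omega_\varrho$. In the coordinate $\widehat R$ this domain is a disc, so the
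maximality of $\varrho$ is contradicted.
\end{proof}

Let $\rho(g^0)\in[0,\infty]$ be the reciprocal of the smaller of the radii of
convergence of $g^0$ and $(g^0)^{-1}$. Taking discs for $\Omega$, we obtain the exact
lifespan.

\begin{corollary}\label{radius}
For $k\ge2$, the largest disc centred at $0$ to which the $\delta_k$-orbit of $g^0$
extends has radius
\[
\frac1{(k-1)\,\rho(g^0)^{k-1}}.
\]
In particular, if one of these orbits extends to $\C$, then all of them do.
\end{corollary}

\begin{example}
Take $r=s=m=d_1=1$ and
$g^0=\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$ with
$f=\sum_{j\ge0}f_jw^{j+1}$. Then $S=1$, $Q=0$ and $P=\sum_jf_jx^j/j!$. The flow
\eqref{vir} becomes
\[
\d_\ep P=x\,\d^kP+\tfrac k2\,\d^{k-1}P.
\]
For $k=2$ we find $P(0;\ep)=\sum_jf_j\ep^j=f(\ep)/\ep$. So the singularities in
Theorem \ref{domain} are seen by the local fields themselves.

Now let $f_j=(\log(j+2))^j$. Since $f_j=O(j^{\eta j})$ for every $\eta>0$, each
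isospectral equation $\d_{t_n}P=\d^nP$ has an entire solution with this datum. But by
\eqref{linear} every wave matrix of the datum has $g_{12}/g_{22}=f$, which diverges.
By Theorem \ref{fields}, no Virasoro equation of degree at least two has a local
holomorphic solution with this datum.
\end{example}

\section{The discrete constrained multi-component KP hierarchy}

Let $\Lambda$ be the shift in $n\in\Z$ and $\Delta=\Lambda-1$. The discrete hierarchy
is \eqref{lax}, \eqref{flows} with $\Delta$ in place of $\d$, and with
$A^*(Q)=\sum_i(\Lambda^{-1}-1)^i(QA_i)$. We replace $e^\xi$ by $e^{\xi_n}$, which
multiplies $f^{(1)}$ by the further factor $(1+z)^n$.

Let $\zeta$ be the matrix of the map $(f^{(1)},f^{(2)})\mapsto(zf^{(1)},f^{(2)})$. It
is polynomial in $\la$, and $\det\zeta$ is a nonzero multiple of $\la^r$. A
\emph{chain} is a sequence $g^{[n]}\in\G$, $n\in\Z$, such that every matrix
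\begin{equation}\label{V}
V_n=g^{[n+1]}\zeta\,(g^{[n]})^{-1}
\end{equation}
is polynomial in $\la$. Equivalently, the modules $W_n=\C[\la]^\nu g^{[n]}\zeta^n$
satisfy $W_{n+1}\subset W_n$. Define the $r\times r$ matrices
\begin{equation}\label{K}
K(n)=\Big(\sum_{i=0}^s(-1)^iu_i(n)-P(n)Q(n)\Big)\Big|_{t=0}.
\end{equation}

\begin{proposition}\label{chains}
Every chain defines a solution of the discrete hierarchy, and every formal solution
comes from a chain. Moreover
\[
\det V_n=\pm(\det D)^{-1}\det(\la-K(n)).
\]
\end{proposition}
\begin{proof}
We have $H_-\zeta^n=H_-e^{\xi_n}|_{t=0}$, so
$H[[t]]=W_n[[t]]\oplus H_-[[t]]e^{\xi_n}$. Define $\psi(n)$ and $\chi_i(n)$, with rows
in $W_n[[t]]$, as in Section 2. Since $W_{n+1}\subset W_n$, the operator $\Delta$
preserves the space of sequences with $f(n)\in W_n[[t]]$. This property replaces the
invariance of $\W$ under $\d$. We obtain $\Delta\chi_i=Q_i\psi$, and Lemma \ref{key}
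holds with $\Delta$.

For a difference operator $A$ the residue formulas are
\[
\res(\Delta^{-1}QA)=\Lambda^{-1}(A^*(Q)),\qquad
\res(F\Delta^{-1}Q)=F\Lambda^{-1}(Q).
\]
So the calculations in Proposition \ref{param} apply, with one change:
$\omega_{ij}$ is replaced by $\Lambda(\omega_{ij})$ in the formulas for adjoint
operators.

Conversely, from a solution at $t=0$ construct $\psi$ and $\chi_0$ as before, with
$\Delta\omega_{0j}=QP_j$. Let $Y(n)$ have rows
$\psi,\Delta\psi,\dots,\Delta^{s-1}\psi,\chi_0$. Then $Y(n)=\Pi_ng^{[n]}\zeta^n$ with
$\Pi_n$ unipotent and independent of $\la$, and $Y(n+1)=(E+U(n))Y(n)$. Hence
$V_n=\Pi_{n+1}^{-1}(E+U(n))\Pi_n$ is polynomial, and the chain reproduces the solution.

To compute $\det(E+U)$, write a column vector as $(y_0,\dots,y_{s-1},\chi)$. The block
rows of $E+U$ are $y_j+y_{j+1}$ for $j<s-1$, then
\[
y_{s-1}+D^{-1}\Big(\la y_0-\sum_{i<s}u_iy_i-P\chi\Big),
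\]
and finally $\chi+Qy_0$. Eliminating $y_j=(-1)^jy_0$ and $\chi=-Qy_0$ leaves the Schur
complement $D^{-1}(\la-K(n))$.
\end{proof}

\section{Virasoro symmetry of the discrete hierarchy and its integration}

On the lattice, $\Gamma$ must contain a term in $n$:
\[
\Gamma=\frac nsD^{-1}\Delta^{1-s}(1+\Delta)^{-1}
+\sum_{j,\beta}\frac js\,d_\beta^{-s}t_{j\beta}E_\beta\Delta^{j-s},
\]
where $(1+\Delta)^{-1}$ is expanded in powers of $\Delta^{-1}$. Then
$\M=S\Gamma S^{-1}$ again acts on $Se^{\xi_n}$ as $\d_\la$.

We have $\ell_v(f\zeta^n)=\ell_v^{[n]}(f)\zeta^n$, where $\ell_v^{[n]}$ is \eqref{ell}
with $a$ replaced by $a+\frac ns\diag(E_{rs},0)$. Define $\delta_vg^{[n]}$ by
\eqref{delta} with $\ell_v^{[n]}$ in place of $\ell_v$, and call the resulting
polynomial $\B^{[n]}$.

\begin{proposition}
The flows $\delta_v$ preserve chains. Theorem \ref{algebra} holds for the discrete
hierarchy, with $\Delta$ in place of $\d$ and $\Lambda(\omega_{0j})$ in place of
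$\omega_{0j}$ in $T_{k-1}^*(Q)$.
\end{proposition}
\begin{proof}
From \eqref{V} we get
\[
(\delta_v+v\d_\la)V_n=\B^{[n+1]}V_n-V_n\B^{[n]}.
\]
Taking negative parts, we see that $\delta_v$ preserves the ideal generated by the
coefficients of all $(V_n)_-$. So it acts on the quotient, which is the coordinate
ring of the space of chains. Over this ring $\delta_v+\ell_v$ preserves each $W_n$.
The proof of Theorem \ref{algebra} uses only this fact and Lemma \ref{key}.
\end{proof}

For a given initial chain, let $\Sigma$ be the set of all eigenvalues of all the
matrices $K(n)$, $n\in\Z$.

\begin{theorem}\label{discrete}
Let $g^{[n]}$ be a chain.
\begin{enumerate}
\item Let $\deg v\ge2$. The coefficients of its $\delta_v$-orbit converge at one site
if and only if they converge at every site, and this happens if and only if $g^{[0]}$
converges.
\item Let $k\ge2$, and let $\Omega\ni0$ be a simply connected domain. The
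$\delta_k$-orbit extends to $\Omega$ at every site if and only if $(g^{[0]})^{\pm1}$
continue holomorphically to $\widehat\Omega$ and
\[
\frac1{(k-1)\kappa^{k-1}}\notin\Omega\qquad\text{for all nonzero }\kappa\in\Sigma.
\]
\item The largest disc centred at $0$ to which the $\delta_k$-orbit extends at every
site has radius
\[
\frac1{(k-1)\rho_\Delta^{k-1}},\qquad
\rho_\Delta=\max\Big\{\rho(g^{[0]}),\ \sup_{\kappa\in\Sigma}|\kappa|\Big\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
At each site the orbit solves \eqref{orbit} for suitable diagonal matrices $a,b$. So
Theorems \ref{criterion} and \ref{domain} apply to each $g^{[n]}$, and it remains to
compare different sites.

By \eqref{V}, $g^{[n+1]}=V_ng^{[n]}\zeta^{-1}$. The matrices $V_n$ and $\zeta^{\pm1}$ are
rational and have no poles for $w\in\C\setminus\{0\}$. By Proposition \ref{chains},
$V_n$ is invertible at such a point exactly when $1/w$ is not an eigenvalue of $K(n)$.
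So convergence at $w=0$ does not depend on $n$, which proves (1).

If all $(g^{[n]})^{\pm1}$ are holomorphic on $\widehat\Omega$, then \eqref{V} shows that
every $V_n$ is invertible on $\widehat\Omega\setminus\{0\}$. Conversely, suppose that
every $V_n$ is invertible there and that $(g^{[0]})^{\pm1}$ are holomorphic on
$\widehat\Omega$. Induction in both directions from $n=0$ shows that all
$(g^{[n]})^{\pm1}$ are holomorphic on $\widehat\Omega$. This proves (2), and (3) is the
case of a disc.
\end{proof}

The condition on $\Sigma$ does not follow from the condition on $g^{[0]}$. Take
$r=s=d_1=1$, $P=Q=0$ and $\L=\Delta+1+\kappa_n$, with the chain given by $g^{[0]}=E$ and
$V_n=\diag(\la-\kappa_n,E_m)$. Then $K(n)=\kappa_n$, and the $k$-th flow is
$\d_\ep\kappa_n=\kappa_n^k$. For $\kappa_n=n$ the orbit converges at every site, but there
is no disc to which it extends at all sites.

\section{Conclusions and discussions}

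The Virasoro flows \eqref{vir} of the constrained multi-component KP hierarchy satisfy
the commutation relations for all pairs of indices. Theorem \ref{fields} shows that those
of degree at least two can be integrated holomorphically exactly on the Segal--Wilson
class. Theorem \ref{domain} and Corollary \ref{radius} give the domains of existence of
the orbits. The discrete hierarchy has the same Lie algebra of flows. By Theorem
\ref{discrete}, however, integration on a disc common to all sites also requires the
spectra of the matrices \eqref{K} to be bounded.

Two questions are left open. The exact domain has been found here only for $v=\la^k$; for
a general polynomial it should depend on the trajectories of $v\d_\la$ that reach
infinity. Also, Theorems \ref{domain} and \ref{discrete} are stated for wave matrices. It
would be useful to have versions that, like Theorem \ref{fields}, involve only the local
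fields.

\end{document}
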